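# Vacua, Mixed Branches, and Higgsing of $(p,q)$ Chern–Simons Matter Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** D3-branes suspended between $(p,q)$ 5-branes give rise to 3d $\mathcal N=3$ and $\mathcal N=4$ Chern–Simons Matter (CSM) theories, most of which have no known Lagrangian. Magnetic quivers have been proposed for the branches of vacua on which D3s move along a single type of 5-brane. In this paper the entire moduli space is derived, for every good linear system with arbitrary ranks and 5-brane charges.

Firstly, the sphere partition function is evaluated as a finite determinant. It is proven to be non-zero exactly if the s-rule holds. All its poles are traced to pairs of parallel 5-branes between which a D3 can be removed.

Secondly, combined with the standard Nahm pole description of Higgsing, this gives the moduli space as a union of products of Coulomb branches. Its leaves and Hasse diagram follow from a system of linear inequalities.

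Thirdly, the ranks of the magnetic quiver for one 5-brane type are found to be the minimal D3 numbers over all Hanany–Witten frames. This confirms the prescription of Marino and Sperling for all good linear $\mathcal N=4$ theories. It corrects that prescription for $\mathcal N=3$, where it can miss part of the branch in every frame.

## 1 Introduction

A large class of three-dimensional CSM theories lives on D3-branes that end on $(p,q)$ 5-branes in Type IIB string theory [2–4]. With two types of 5-brane the supersymmetry is $\mathcal N=4$, and with more types it is generically $\mathcal N=3$. The moduli space of vacua $\mathcal M$ consists of hyper-Kähler cones. Their singular loci record the RG-flows that VEVs can trigger, so a description of $\mathcal M$ also describes all Higgsings.

For Abelian theories, the branches were worked out by Assel [5], including the mixed ones on which D3s move along several 5-brane types at once. For non-Abelian theories, Marino and Sperling [1] proposed one magnetic quiver for each *maximal branch*, on which only one type is used. Their proposal was tested in examples by limits of the index [1,6], and the role of D3 segments that stay frozen on a branch was analysed in [7]. Mixed branches are understood for linear quivers without CS terms [4,8]. No general description appears to be available for non-Abelian CSM theories.

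The first goal of this work is to determine all of $\mathcal M$ for linear brane systems. The second goal is a formula for the magnetic quivers that does not depend on a choice of duality frame.

**Plan for the partition function.** A VEV removes D3 segments, and it is allowed only if the remaining system preserves supersymmetry. This is decided with the sphere partition function $Z$.

- $Z$ is computed for arbitrary charges and ranks (Proposition 1). Closed formulae were known for NS5–D5 systems [9,10] and for special CSM quivers [11–13].
- $Z$ is non-zero exactly if the s-rule holds (Proposition 2). The vanishing of $Z$ was used as a test of supersymmetry breaking in [14], and the s-rule region was described as a zonotope in [15].
- The poles of $Z$ are located and matched with Higgsings (Proposition 3), in the spirit of [16].

**Plan for the moduli space.** These results are then combined with the Nahm pole analysis of Gaiotto and Witten [4].

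- The leaves of $\mathcal M$ are labelled by the integer solutions of (4.1), and each leaf closure is a product of Coulomb branches, see (4.2).
- The magnetic quiver of each maximal branch is given by (4.3).

**Status.** Propositions 1–3 are proven from the localisation formula, and Proposition 4 is combinatorial. Equation (4.2) is a physical derivation. It rests on these propositions and on three standard inputs about brane vacua, which are stated in Section 4.1 and are not proven here.

**Outline.** Section 2 introduces the brane systems, starting from an example. Section 3 states the results on $Z$, and Section 4 derives the moduli space. Section 5 concludes. Appendices A–C contain the proofs, and Appendix D compares the mixed branches with published indices.

**Notation.** Set $\operatorname{sh}x=2\sinh\pi x$ and $\operatorname{ch}x=2\cosh\pi x$. The symbol $\doteq$ denotes equality up to the exponential of a polynomial of degree at most two in the deformation parameters. Such factors, which include background CS terms, have no zeros or poles. A linear 3d $\mathcal N=4$ quiver is specified by its unitary gauge ranks $r_a$ and flavour numbers $f_a$, and $\mathcal C$ denotes its Coulomb branch.

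## 2 Linear brane systems and the s-rule

### 2.1 Example: $\mathcal N=3$ SQCD

Consider $\mathrm U(3)_2$ with four flavours. It is realised by three D3s between an NS5 and a $(1,2)$ 5-brane, crossing four D5s.

With vanishing vector multiplet scalars, the vacuum equations are those of the theory without CS term. They admit nilpotent mesons of rank $r\le2$, which leave $\mathrm U(3-r)_2$ with $4-2r$ flavours. For $r=2$ this is pure $\mathrm U(1)_2$, which preserves supersymmetry. Hence the D5 branch is the closure of the orbit $[2,2]$ of $\mathfrak{sl}(4)$, of quaternionic dimension $4$. Its magnetic quiver has ranks $(1,2,1)$ and flavours $(0,2,0)$.

The prescription of [1, Secs. 3 and 5] first dualises the D5s into NS5s. It then replaces every other 5-brane by as many D5s as its D5 charge, and moves these until no D3 ends on them. Here each outer 5-brane becomes one D5, which has to cross three NS5s. The result has ranks $(1,1,1)$ and flavours $(1,0,1)$. This is the minimal orbit closure, of dimension $3$.

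A prior Giveon–Kutasov duality does not help, because it only reverses the sign of the level. The cause of the mismatch is that the two auxiliary D5s pass each other freely, whereas the 5-branes they replace would create two D3s.

### 2.2 Generalisations

Consider 5-branes $k=1,\dots,n$, ordered from left to right, with coprime charges $(p_k,q_k)$. There are $N_k\ge0$ D3s between branes $k$ and $k+1$, and $N_0=N_n=0$. Define

$$D_{jk}=p_jq_k-q_jp_k,\qquad d_{jk}=|D_{jk}|,\qquad \delta_k=N_k-N_{k-1},\qquad \rho_k=\delta_k+\sum_{j<k}d_{jk}. \tag{2.1}$$

Two 5-branes are *parallel*, or of the same type, if $d_{jk}=0$. This is written $j\parallel k$. A Hanany–Witten move exchanges two adjacent non-parallel branes and replaces $N_k$ by $N_{k-1}+N_{k+1}-N_k+d_{k,k+1}$. Each brane keeps its *linking number* $\rho_k$.

**The s-rule.** If a subset $I$ of the 5-branes is moved to the left of all the others, the number of D3s between the two groups is

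$$N(I)=\sum_{k\in I}\rho_k-\sum_{j<k,\ j,k\in I}d_{jk}. \tag{2.2}$$

The system obeys the *s-rule* if $N(I)\ge0$ for all $I$. By Hakimi's theorem [17], this is equivalent to the existence of a *flow*, meaning integers

$$m_{kj}\ge0,\qquad m_{kj}+m_{jk}=d_{jk},\qquad \sum_jm_{kj}=\rho_k. \tag{2.3}$$

For $k<j$, one may think of $m_{kj}\le d_{jk}$ as the number of D3s stretched from $k$ to $j$.

**Good systems.** A system is called *good* if $b_{jk}=\rho_k-\rho_j\ge0$ for all parallel $j<k$. For consecutive branes of one type, $b_{jk}$ turns out to be the balance of a magnetic gauge node. This is therefore the criterion of [1].

## 3 The sphere partition function

Choose an $\mathrm{SL}(2,\mathbb Z)$ frame and signs such that all $p_k>0$. Each 5-brane carries a deformation parameter $\zeta_k$. Set

$$\varphi_k(u;x)=\exp\!\big(i\pi q_kx^2/p_k+2\pi iux/p_k\big).$$

The partition function is $Z=\Psi_n$, where $\Psi_0=1$ and

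$$\Psi_k(x)=\int\!\frac{d^{N_{k-1}}y}{N_{k-1}!}\;p_k^{-\frac{N_k+N_{k-1}}2}\,\frac{\prod_a\varphi_k(\zeta_k;x_a)}{\prod_b\varphi_k(\zeta_k;y_b)}\,\frac{\prod_{a<a'}\operatorname{sh}\frac{x_a-x_{a'}}{p_k}\prod_{b<b'}\operatorname{sh}\frac{y_b-y_{b'}}{p_k}}{\prod_{a,b}\operatorname{ch}\frac{x_a-y_b}{p_k}}\,\Psi_{k-1}(y). \tag{3.1}$$

For $p_k=1$ this is the usual localisation formula. For general charges it is Assel's 5-brane factor [10, Sec. 3.3], obtained with $T[\mathrm U(N)]$ duality walls; see also [14].

The integrals are defined with a damping factor $e^{-\epsilon y^2}$ and $\epsilon\to0^+$. They exist for generic real $\zeta$ when parallel branes have widely separated parameters. From there, $Z$ is continued meromorphically.

**The gluing matrix.** Associate to brane $k$ the curve $C_k=\{F_k=0\}\subset(\mathbb C^*)^2$, where

$$F_k(X,P)=1+(-1)^{\rho_k+p_kq_k}e^{-2\pi\zeta_k}X^{-q_k}P^{p_k}.$$

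For generic $\zeta$, the curves $C_j$ and $C_k$ meet in $d_{jk}$ *nodes* $e=(e^{2\pi x_e},P_e)$, and there are no triple points. Define

$$g_{k,s}(x)=\varphi_k(\zeta_k+is;x),\qquad \hat g_{k,s}(e)=\sum_{m=0}^{p_k-1}P_e^{-m}\,g_{k,s}(x_e-im).$$

The matrix $M$ has one row for each node. It has one column for each pair $(k,s)$ with $s=-\frac{\rho_k-1}2,\dots,\frac{\rho_k-1}2$. The row of $e\in C_j\cap C_k$, $j<k$, has entries $\hat g_{k,s}(e)$ in the columns of $k$, entries $-\hat g_{j,s}(e)$ in those of $j$, and zeros elsewhere. By (2.1), $M$ is square. Finally, set

$$h_k=\sum_ld_{kl}-\rho_k,\qquad Y_{jk}=\operatorname{sh}\!\big(\zeta_j-\zeta_k-\tfrac i2b_{jk}\big),\qquad Y_{jkl}=\prod_{e\in C_k\cap C_l}F_j(e).$$

**Proposition 1.** *If some $\rho_k<0$, then $Z=0$. Otherwise*

$$Z\doteq\frac{\det M}{\prod_{j<k,\ j\parallel k}Y_{jk}^{\,h_k}\ \prod_{j<k<l}Y_{jkl}}, \tag{3.2}$$

*where the second product runs over triples of pairwise non-parallel branes.*

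As an illustration, take one D3 and the sequence NS5, $(1,1)$, $(1,1)$, NS5, so that all $\rho_k=1$. The four nodes form a cycle, and (3.2) becomes $\sin(\pi\zeta_{14}\zeta_{23})/(\operatorname{sh}\zeta_{14}\operatorname{sh}\zeta_{23})$ with $\zeta_{jk}=\zeta_j-\zeta_k$. This is the known result for the dual theory $T[\mathrm{SU}(2)]$.

**Proposition 2.** *$Z$ is not identically zero if and only if the s-rule holds.*

The determinant is the theta function of a line bundle on the nodal curve $\bigcup_kC_k$, and Proposition 2 parallels Beauville's criterion for such a function to be non-zero [18]. That criterion concerns generic gluing data. The data here are special, so a separate proof is needed.

For parallel $j<k$, let $\rho^{jk}$ be obtained from $\rho$ by lowering $\rho_j$ and raising $\rho_k$ by one. This removes one D3 between the two branes.

**Proposition 3.** *Let the system be good and obey the s-rule.*

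*(a) Every pole of $Z$ lies on a hyperplane*

$$\zeta_j-\zeta_k=\pm i\big(\tfrac12b_{jk}+t\big),\qquad j<k,\quad j\parallel k,\quad t=1,2,\dots,$$

*and has order at most $t$.*

*(b) At least one hyperplane of the pair $(j,k)$ carries a pole if and only if $\rho^{jk}$ obeys the s-rule.*

*(c) The residue at $t=1$ is*

$$\operatorname{Res}Z_\rho\doteq\frac{Z_{\rho^{jk}}\big(\zeta_j\mp\frac i2,\ \zeta_k\pm\frac i2\big)}{\prod_{j<l<k,\ l\parallel k}Y_{lk}}. \tag{3.3}$$

**Comments.** The position $\frac12b_{jk}+1$ is the dimension of the dressed monopole operator that moves a D3 between $j$ and $k$; compare [6, eq. (2.18)]. The denominator in (3.3) is the contribution of Goldstone hypermultiplets. In particular, the factors $Y_{jkl}$ never produce poles, so $Z$ detects no flat directions other than those between parallel branes.

## 4 Branches and magnetic quivers

From now on the system is good and obeys the s-rule, and all $\zeta_k=0$. Label the 5-brane types by $\alpha$. The $n_\alpha$ branes of type $\alpha$ have linking numbers $\rho^\alpha_1\le\dots\le\rho^\alpha_{n_\alpha}$, which form a partition $\rho^\alpha$. Set $b^\alpha_a=\rho^\alpha_{a+1}-\rho^\alpha_a$. For $\mathbf a=(a_\alpha)$ with $0\le a_\alpha\le n_\alpha$, let $N(\mathbf a)$ be (2.2) for the set made of the first $a_\alpha$ branes of each type.

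### 4.1 The full moduli space

The derivation uses the following inputs.

- **(I1)** Different 5-brane types meet only at the origin of the transverse space. Flat directions therefore come from D3 segments between parallel 5-branes [1,2,5].
- **(I2)** Go to the frame in which type $\alpha$ is D5, and move these branes to the left end. They impose a Nahm pole labelled by $\rho^\alpha$. The adjoint scalar along the D5s defines a holomorphic map $\mu_\alpha$ from $\mathcal M$ to the Slodowy slice $\mathcal S_{\rho^\alpha}$, and it is nilpotent by (I1). Fixing $\mu_\alpha$ at a point of the orbit $\mathcal O_\sigma$ leaves the system with $\rho^\alpha$ replaced by $\sigma$, with no type $\alpha$ segment displaced [4].
- **(I3)** A good system has a supersymmetric vacuum exactly if $Z\not\equiv0$. It then has a single vacuum with no displaced segment, namely the conformal one.

For the D5 branch of a Lagrangian theory, (I2) is the classical Higgs mechanism of Section 2.1. Proposition 3 is an independent check of (I1) and (I2).

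Let $\mathcal R$ be the set of tuples $r=(r^\alpha_a)$ of non-negative integers, with $r^\alpha_0=r^\alpha_{n_\alpha}=0$, such that

$$f^\alpha_a:=b^\alpha_a+2r^\alpha_a-r^\alpha_{a-1}-r^\alpha_{a+1}\ge0\quad(0<a<n_\alpha),\qquad \sum_\alpha r^\alpha_{a_\alpha}\le N(\mathbf a)\quad\text{for all }\mathbf a. \tag{4.1}$$

Let $\mathsf{MQ}_\alpha(r)$ be the linear quiver with ranks $r^\alpha_a$ and flavours $f^\alpha_a$. Its balances are $b^\alpha_a$. The main result is

$$\boxed{\ \mathcal M=\bigcup_{r\in\mathcal R}\ \prod_\alpha\mathcal C\big(\mathsf{MQ}_\alpha(r)\big).\ } \tag{4.2}$$

The symplectic leaves correspond to the elements of $\mathcal R$, ordered componentwise. The irreducible components correspond to the maximal elements.

**Derivation.** The orbit $\mathcal O_{\sigma^\alpha}$ meets $\mathcal S_{\rho^\alpha}$ exactly if $\sigma^\alpha$ dominates $\rho^\alpha$. Equivalently,

$$\sigma^\alpha_a=\rho^\alpha_a-r^\alpha_a+r^\alpha_{a-1}\qquad\text{with all }r^\alpha_a\ge0.$$

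The parts of $\sigma^\alpha$ are ordered exactly if $f^\alpha_a=\sigma^\alpha_{a+1}-\sigma^\alpha_a\ge0$. The residual system is then good as well.

Apply (I2) to each type in turn. The fibre of $\mu=(\mu_\alpha)$ over a point of $\prod_\alpha(\mathcal S_{\rho^\alpha}\cap\mathcal O_{\sigma^\alpha})$ consists of the vacua of the system $\sigma$ with no displaced segment. By (I3) and Proposition 2, this fibre is one point if $\sigma$ obeys the s-rule, and is empty otherwise.

The last sum in (2.2) depends only on how many branes of each type lie in $I$. As $\sigma$ is ordered, it suffices to test the s-rule on the sets labelled by $\mathbf a$. For these, the residual D3 number is $N(\mathbf a)-\sum_\alpha r^\alpha_{a_\alpha}$. This gives (4.1).

Hence $\mu$ is a bijection onto the union of the products $\prod_\alpha(\mathcal S_{\rho^\alpha}\cap\overline{\mathcal O}_{\sigma^\alpha})$. Each factor is the Coulomb branch of the linear quiver with ranks $r^\alpha$ and flavours $f^\alpha$ [4,19]. Since $\mu$ is a map of cones and these varieties are normal [20], it is an isomorphism on each reduced component.

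**Higgsing pattern.** By (4.1), the allowed $\sigma$ are closed under going down in the dominance order. Every edge of the Hasse diagram is therefore a Kraft–Procesi transition [20] for a single type. It moves one unit from $\sigma_a$ to $\sigma_c$, with $a<c$. The slice is the Kleinian singularity $A_{\sigma_c-\sigma_a+1}$ if $c=a+1$, and the minimal orbit closure $a_{c-a}$ if $\sigma_a=\sigma_c$.

By Proposition 3(b), such an edge is present exactly if $Z_\sigma$ has poles for this pair of branes. In particular, $r$ labels an irreducible component exactly if $Z_\sigma$ is entire.

### 4.2 Maximal branches

**Proposition 4.** *Among the $r\in\mathcal R$ supported on a single type $\alpha$, there is a unique largest one. It is*

$$R^\alpha_a=\min_{J}\,N(I_a\cup J), \tag{4.3}$$

*where $I_a$ consists of the first $a$ branes of type $\alpha$, and $J$ runs over all sets of branes of other types.*

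**Proof.** Drop the label $\alpha$. For such $r$, the second condition in (4.1) reads $r_a\le R_a$, so it suffices to show that $R\in\mathcal R$. The s-rule gives $R_a\ge0$. Taking $J$ empty or full gives $R_0=R_{n_\alpha}=0$.

Let $d(J)$ be the total intersection number of $J$ with one brane of type $\alpha$. By (2.2),

$$\gamma(a):=R_a-\sum_{c\le a}\rho_c=\min_J\,\big[N(J)-a\,d(J)\big].$$

This is a minimum of affine functions of $a$, so it is concave. Therefore $f_a=2\gamma(a)-\gamma(a-1)-\gamma(a+1)\ge0$. ∎

Thus the $a$-th magnetic gauge rank is the smallest number of D3s that occurs between the $a$-th and $(a+1)$-th brane of that type, in any Hanany–Witten frame.

**Comparison with [1].** The ranks read off from the auxiliary D3–D5–NS5 system of [1] are given by the same minimum, now over sets of auxiliary D5s. An auxiliary D5 with linking number $\rho$ contributes $\rho-a$. Those coming from one 5-brane have linking numbers that differ by at most one, so the minimum is attained by taking all or none of them. As auxiliary D5s create no D3s among themselves, the prescription yields

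$$\widetilde R^\alpha_a=\min_J\Big[N(I_a\cup J)-\sum_{j<k,\ j\notin J,\ k\in J}d_{jk}\Big]\le R^\alpha_a, \tag{4.4}$$

where $j$ and $k$ are not of type $\alpha$.

With two types the sum vanishes. The prescription of [1] is then exact, for all ranks and charges. With three or more types, (4.4) depends on the frame and can be too small. For $\mathrm U(N)_\kappa$ with $F$ flavours and $\kappa>0$, the D5 branch has

$$R_a=\min(a,\ F-a,\ N,\ F+\kappa-N).$$

In (4.4), the smaller of the last two entries is replaced by $\min(N,F-N)$ or by $\min(F+\kappa-N,N-\kappa)$, depending on the frame. For even $F$ and $F/2<N<F/2+\kappa$, both are too small. Section 2.1 is one such case.

### 4.3 Example: $\mathcal N=4$ theory with 4 nodes

Consider $\mathrm U(N)_\kappa\times\mathrm U(N)_{-\kappa}\times\mathrm U(N)_\kappa\times\mathrm U(N)_{-\kappa}$, studied in [1, Sec. 3.1]. Three NS5s (type $A$) alternate with two $(1,\kappa)$ 5-branes (type $B$). One finds $\rho^A=(N,\kappa,2\kappa-N)$ and $\rho^B=(\kappa,2\kappa)$, so the theory is good for $\kappa\ge N$.

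The inequalities reduce to $r^A_1+r^B\le N$ and $r^A_2+r^B\le N$. There are $N+1$ irreducible components, labelled by $\ell=r^B=0,\dots,N$:

| | ranks | flavours |
|---|---|---|
| $\mathsf{MQ}_A$ | $(N-\ell,\ N-\ell)$ | $(\kappa-\ell,\ \kappa-\ell)$ |
| $\mathsf{MQ}_B$ | $\ell$ | $\kappa+2\ell$ |

The values $\ell=0$ and $\ell=N$ give the A and B branches of [1]. The other $N-1$ components are mixed.

### 4.4 Example: non-Lagrangian $\mathcal N=3$ theory

Consider $N$ D3s along the sequence NS5, D5, $(p,q)$, NS5, D5, $(p,q)$, with $p,q\ge1$. The linking numbers of the three types are

$$(N,\ q+1),\qquad(1,\ p+2),\qquad(p+q,\ 2p+2q-N).$$

The theory is good for $N\le q+1$. Evaluating (2.2), the inequalities reduce to

$$r^{\rm NS}+r^{\rm D5}+r^{(p,q)}\le N,\qquad r^{\rm D5}\le1.$$

Hence there are $2N+1$ components, on which the first inequality is saturated. Each is a product of three SQCD Coulomb branches, with flavour numbers

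$$q+1-N+2r^{\rm NS},\qquad p+1+2r^{\rm D5},\qquad p+q-N+2r^{(p,q)}.$$

For $N=1$ the components are $A_{q+1}$, $A_{p+2}$ and $A_{p+q}$, in agreement with [1,5]. For $N\ge3$, some components involve all three 5-brane types.

## 5 Conclusion and outlook

The vacua of a good linear $(p,q)$ brane system are governed by the single function $N(I)$. It decides supersymmetry and the presence of poles in $Z$. Through (4.1), it also fixes all branches, their intersections and the RG-flows between residual theories. The magnetic quivers of [1] describe the leaves supported on one 5-brane type, provided that brane creation among the other types is retained.

**Chiral ring.** Equation (4.2) describes the reduced components and the way they meet. Possible nilpotent chiral operators have not been addressed.

**Circular and orthosymplectic quivers.** On a circle, D3s can leave all the 5-branes, and the partition function becomes a trace. With orientifold planes, orbit closures need not be normal. Both cases require further ideas.

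## Appendix A: Proof of Proposition 1

### A.1 Difference operators

Let $X$ act by multiplication with $e^{2\pi x}$, and let $(Pf)(x)=f(x-i)$. These operators commute. Set $v_k=\frac{p_k}{2\pi i}\partial_x-q_kx$, so that

$$v_k\varphi_k(u)=u\,\varphi_k(u),\qquad[v_j,v_k]=\tfrac{i}{2\pi}D_{jk},\qquad e^{2\pi v_k}=(-1)^{p_kq_k}X^{-q_k}P^{p_k}.$$

As an operator, $F_k$ annihilates $g_{k,s}$ for $s\in\frac{\rho_k-1}2+\mathbb Z$. Let $\mathcal G_k$ be the span of these functions. Define

$$z_k=\zeta_k+\tfrac i2\delta_k,\qquad A_k=\operatorname{ch}(v_k-z_k),\qquad H_k=e^{\pi(v_k-z_k)}\cdots e^{\pi(v_1-z_1)}.$$

The commutator gives

$$A_kH_k=H_{k-1}F_k,\qquad e^{2\pi tv_j}g_{k,s}\doteq g_{k,\,s-tD_{jk}}. \tag{A.1}$$

Set $\nu_k=\sum_{j<k}d_{jk}$ and $B_k=F_1\cdots F_{k-1}H_k^{-1}$. For $j\parallel k$, the operator $F_j$ acts on $\mathcal G_k$ as a scalar $\doteq Y_{jk}$. Hence (A.1) implies the following.

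**(B)** For $s\in\frac{\delta_k-1}2+\mathbb Z$, the function $B_kg_{k,s}$ is a combination of the $g_{k,s+t}$ with $|t|\le\nu_k/2$. Both extreme coefficients are $\doteq y_k:=\prod_{j<k,\,j\parallel k}Y_{jk}$.

### A.2 Evaluation at nodes

For $Q\in\mathcal G_k$ and $(e^{2\pi x},P)\in C_k$, define the finite Zak transform

$$\hat Q(x,P)=\sum_{m=0}^{p_k-1}P^{-m}Q(x-im).$$

From $F_kQ=0$ one gets $\hat Q(x-i,P)=P\hat Q(x,P)$. So the operators $X$ and $P$ act on $\hat Q$ by multiplication. Moreover $Q(x)=p_k^{-1}\sum_P\hat Q(x,P)$, summed over the $p_k$ roots of $F_k$.

On each root, $P$ is a constant times $e^{2\pi(q_kx+\zeta_k)/p_k}$. Therefore $\hat g_{k,s}$ equals $g_{k,s}(x)$ times a constant Gauss sum.

Choose integers with $ap_k+bq_k=1$. Then $V=X^aP^b$ is a coordinate on $C_k\cong\mathbb C^*$, and $Vg_{k,s}\doteq g_{k,s-1}$. If one $\hat g_{k,s}$ vanished at a point, all of them would. This is impossible, since as a function of $s$ they form the discrete Fourier transform of a non-zero vector, up to non-zero factors.

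Consequently, evaluating consecutive $g_{k,s}$ at equally many nodes gives a Vandermonde determinant:

$$\det\hat g_{k,s}(e)\doteq\prod_{e<e'}(V_e-V_{e'}). \tag{A.2}$$

Let $\Delta_l$ be this determinant for the $\nu_l$ nodes of $C_l$ with earlier curves. Two nodes on the same earlier curve have a constant ratio $V_e/V_{e'}\ne1$, so they contribute $\doteq1$. The nodes on two curves $C_j$ and $C_k$ contribute the resultant $\prod_{e\in C_k\cap C_l}F_j(e)$. Thus

$$\Delta_l\doteq\prod_{\substack{j<k<l\\ j\parallel k}}Y_{jk}^{\,d_{kl}}\ \prod_{j<k}Y_{jkl}, \tag{A.3}$$

where the last product runs over pairwise non-parallel triples with $k<l$.

### A.3 Entire wave functions

Call $Q=(Q_1,\dots,Q_k)$, with $Q_j\in\mathcal G_j$, *glued* if $\hat Q_j(e)=\hat Q_l(e)$ at every node of two of the first $k$ curves. Define

$$\Phi_k[Q]=H_k\sum_{j\le k}\frac1{p_j}\sum_{P:\,F_j=0}\frac{\hat Q_j(x,P)}{\prod_{l\le k,\,l\ne j}F_l(e^{2\pi x},P)}.$$

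The $j$-th term is called the $j$-th *component*. It is some $g_{j,s}$ times a rational function of $e^{2\pi x/p_j}$. By (A.1),

$$A_k\Phi_k[Q_1,\dots,Q_k]=\Phi_{k-1}[Q_1,\dots,Q_{k-1}], \tag{A.4}$$

and $B_k$ maps the $k$-th component to $Q_k$.

For glued $Q$, the function $\Phi_k[Q]$ is entire. To see this, let $P_j(x)$ and $P_l(x)$ be the two roots that meet at a node $e$. To first order,

$$F_l(P_j)=-p_l\,\frac{P_j-P_l}{P_e},\qquad F_j(P_l)=-p_j\,\frac{P_l-P_j}{P_e}.$$

The sum of the two singular terms is therefore proportional to $(\hat Q_j(e)-\hat Q_l(e))/(P_j-P_l)$, which vanishes.

### A.4 The one-particle integral

Fix $k$, and drop it from $p,\delta,\nu,z$. Define

$$(K_wf)(x)=\frac1p\int dy\,\frac{\varphi_k(w;x)}{\varphi_k(w;y)}\,\frac{f(y)}{\operatorname{ch}\frac{x-y}p},\qquad\lambda_s(f)=\int dy\,\frac{f(y)}{g_{k,s}(y)}.$$

For an integer $L\ge0$, let $\mathcal W_L\subset\mathcal G_k$ be spanned by the $\nu$ functions with $|s-\frac\delta2-L|\le\frac{\nu-1}2$. By (A.2), every glued $Q=(Q_1,\dots,Q_{k-1})$ has a unique glued extension $Q_k^{(L)}\in\mathcal W_L$.

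**Lemma.** *$K_{z+iL}\,\Phi_{k-1}[Q]=(-1)^L\,\Phi_k[Q,Q_k^{(L)}]$.*

**Proof.** Write $\Phi_k[Q,Q^{(L)}_k]=\varphi_k(z+iL)\,\psi$, with $\psi$ entire. By (A.4), the claim is

$$\frac1p\int dy\,\frac{\psi(y+\frac{ip}2)+\psi(y-\frac{ip}2)}{\operatorname{ch}\frac{x-y}p}=\psi(x). \tag{A.5}$$

For large $|\mathrm{Re}\,y|$, the components of $\psi$ are holomorphic and of three kinds.

- For $j\nparallel k$, the component is $e^{i\pi cy^2}$, with real $c\ne0$, times an exponentially bounded function.
- For $j\parallel k$ and $j<k$, it is $e^{2\pi i(\zeta_j-\zeta_k)y/p}$ times an exponentially bounded function, whose exponent does not depend on $\zeta$.
- For $j=k$, it decays. Indeed, by (B) its expansion in the $g_{k,s}$ has only $s\ge\frac{\delta+1}2+L$ at $+\infty$, and only $s\le\frac{\delta-1}2+L$ at $-\infty$.

In the first two cases, rotate the tails of the contour by $\pm\pi/8$ into the direction of decay. In the second case this uses that $|\zeta_j-\zeta_k|$ is large. The damping factor stays bounded, so $\epsilon\to0$ follows by dominated convergence. The same argument shows that $\lambda_s(\Phi_{k-1}[Q])$ exists.

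After shifting $y$, the left side of (A.5) is the difference of the integrals of $\psi(y)/(ip\operatorname{sh}\frac{x-y}p)$ along $\mathrm{Im}\,y=\frac p2$ and $\mathrm{Im}\,y=-\frac p2$. The tails close up, component by component. The only enclosed pole is $y=x$, and it gives $\psi(x)$. ∎

Expanding $1/\operatorname{ch}$ in a finite geometric series gives

$$K_zf=\frac1p\sum_{m=0}^{L-1}(-1)^m\lambda_{s_m}(f)\,g_{k,s_m}+(-1)^LK_{z+iL}f,\qquad s_m=\tfrac{\delta+1}2+m.$$

Apply the Lemma to both sides, with $f=\Phi_{k-1}[Q]$. This shows:

**(L)** Up to the factors $(-1)^m/p$, the $\lambda_{s_m}(f)$ are the successive coefficients in the expansion at $+\infty$ of the $k$-th component of $K_zf$.

### A.5 Induction on the 5-branes

By the Cauchy–Vandermonde identity, the kernel in (3.1) is a constant times a determinant. Its entries are the kernel of $K_z$, bordered by $g_{k,s}(x_a)$ if $\delta\ge0$, or by $1/g_{k,s}(y_b)$ if $\delta<0$. In both cases $|s|\le\frac{|\delta|-1}2$.

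Identify antisymmetric functions with exterior products. By Andréief's identity, brane $k$ then acts as follows, up to a constant:

- if $\delta\ge0$, it applies $K_z$ to each factor and wedges with these $g_{k,s}$;
- if $\delta<0$, it contracts with these $\lambda_s$ and applies $K_z$ to the remaining factors.

Let $\mathcal P_j\subset\mathcal G_j$ be spanned by the $\rho_j$ functions that label the columns of $M$. Contract the volume element of $\mathcal P_1\oplus\dots\oplus\mathcal P_k$ with all rows of $M$ that belong to the first $k$ curves. The result $\omega_k$ has degree $N_k$, and it is either zero or a product of glued tuples. The claim is

$$\Psi_k\doteq\Phi_k[\omega_k]\,\prod_{j\le k}y_j^{\delta_j}\Delta_j^{-1}. \tag{A.6}$$

Assume this for $k-1$. Let $\tilde\omega$ be obtained by extending each factor of $\omega_{k-1}$ by its $Q_k^{(0)}\in\mathcal W_0$. By the Lemma, applying $K_z$ to $\Phi_{k-1}[\omega_{k-1}]$ gives $\Phi_k[\tilde\omega]$.

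*Case $\delta\ge0$.* The space $\mathcal W_0$ is spanned by the top $\nu$ basis vectors of $\mathcal P_k$. The $\delta$ functions $B_kg_{k,s}$, $|s|\le\frac{\delta-1}2$, lie in $\mathcal P_k$ and vanish at the new nodes. By (B), they complete the basis of $\mathcal W_0$ with a triangular change of basis, of determinant $\doteq y_k^\delta$. Hence

$$\omega_k\doteq\Delta_k\,y_k^{-\delta}\ \tilde\omega\wedge\bigwedge_s(0,\dots,0,B_kg_{k,s}).$$

Since $\Phi_k[0,\dots,0,B_kg_{k,s}]=g_{k,s}$, equation (A.6) follows.

*Case $\delta<0$ and $\rho_k\ge0$.* Now $\mathcal P_k\subset\mathcal W_0$ is defined by the vanishing of the lowest $|\delta|$ coefficients. So $\omega_k$ is $\doteq\Delta_k$ times the contraction of $\tilde\omega$ with these coefficients. By (B) and (L), they are triangular combinations of the $\lambda_s$, with diagonal entries $\doteq y_k$. This again gives (A.6).

*Case $\rho_k<0$.* By (L), the $|\delta|>\nu$ functionals $\lambda_s$ factor through the $\nu$-dimensional space $\mathcal W_0$. They are linearly dependent, so $\Psi_k=0$.

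Finally, $\omega_n=\pm\det M$. By (A.3), the total exponent of $Y_{jk}$ in (A.6) is $\delta_k-\sum_{l>k}d_{kl}=-h_k$. This proves (3.2). ∎

## Appendix B: Proof of Proposition 2

If some $\rho_k<0$, then $Z=0$ and the s-rule fails. So assume all $\rho_k\ge0$.

For $e\in C_j\cap C_k$, one has $x_e=x_{jk}+ic_e$, with $c_e$ constant and

$$x_{jk}=(p_k\zeta_j-p_j\zeta_k)/D_{jk}.$$

The imaginary shift multiplies $g_{j,s}$ and $g_{k,s}$ by the same $\zeta$-dependent factor, because $(q_jx_{jk}+\zeta_j)/p_j=(q_kx_{jk}+\zeta_k)/p_k$. Remove this factor from the row. Then the entry in column $(k,s)$ is a constant times $g_{k,s}(x_{jk})$.

Expand $\det M$ along the blocks of rows $C_j\cap C_k$. A term assigns each column $(k,s)$ to a partner $j(k,s)$, such that the pair $\{j,k\}$ receives $d_{jk}$ columns in total. The numbers $m_{kj}$ of columns of $k$ with partner $j$ form a flow (2.3). So $\det M=0$ if the s-rule fails.

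Each term is a constant times

$$e^{\Theta_m(\zeta)}\exp\Big(-2\pi\sum_{k,s}s\,x_{j(k,s)\,k}/p_k\Big),\qquad \Theta_m=\sum_{j,k}m_{kj}\log\varphi_k(\zeta_k;x_{jk}). \tag{B.1}$$

The monomial $\zeta_j\zeta_k$ in $\Theta_m$ comes only from the pair $\{j,k\}$. Its coefficient is affine in $m_{kj}$ with slope $2\pi i/D_{jk}$, because

$$\log\frac{\varphi_k(\zeta_k;x_{jk})}{\varphi_j(\zeta_j;x_{jk})}=-\frac{i\pi(p_k\zeta_j-p_j\zeta_k)^2}{D_{jk}\,p_jp_k}. \tag{B.2}$$

Exponentials of distinct polynomials without constant term are linearly independent. Hence different flows cannot cancel.

Now fix a flow and a generic real $\zeta$. For each $k$, the numbers $x_{jk}$ are distinct. By the rearrangement inequality, exactly one assignment maximises the second exponent in (B.1), and it gives each partner an interval of consecutive values of $s$. That exponential therefore occurs in a single term. It remains to show that its block minors are non-zero.

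Each block is the matrix $M$ of a two-brane system with $N=m_{jk}\le d_{jk}$ D3s, whose parameters are shifted to the centres of the two intervals. By Proposition 1, its determinant is $\doteq$ the two-brane partition function. That function is a determinant of Gaussian integrals, and by (B.2)

$$\det_{s,s'}\int dx\,\frac{g_{j,s}(x)}{g_{k,s'}(x)}\doteq\det_{s,s'}e^{2\pi iss'/D_{jk}}.$$

Here $s$ and $s'$ take $N$ consecutive values. This is a Vandermonde determinant in the numbers $e^{2\pi is/D_{jk}}$, which are distinct for $N\le d_{jk}$. ∎

## Appendix C: Proof of Proposition 3

The denominator of (3.2) vanishes on hyperplanes, and it suffices to work at a generic point of each. If a holomorphic matrix has corank $c$ on a hyperplane, its determinant vanishes there to order at least $c$.

**Part (a).** The factor $Y_{jkl}$ has one simple zero for each common point of the three curves. At such a point, three rows of $M$ take the form $\hat Q_k-\hat Q_j$, $\hat Q_l-\hat Q_k$ and $\hat Q_l-\hat Q_j$, so they are dependent. Different points involve different rows. Hence $Y_{jkl}$ gives no pole.

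On a hyperplane $Y_{jk}=0$, the curves $C_j$ and $C_k$ coincide. Their $d_k:=\sum_ld_{kl}$ nodes are paired into *twins*. The columns of $j$ and $k$ are labelled by two intervals in one lattice of Gaussians.

Subtracting the rows of twins gives $d_k$ rows of the form $\hat Q_k(e)-\hat Q_j(e)$. Their rank is at most the size of the union of the two intervals. This size is $\rho_k$ if $|\zeta_j-\zeta_k|\le b_{jk}/2$, and at most $\rho_k+t$ on the $t$-th hyperplane. As $h_k=d_k-\rho_k$, part (a) follows.

**Part (c).** Assume $\rho_j>0$ and $h_k>0$. Otherwise there is no pole, $\rho^{jk}$ violates the s-rule, and both sides vanish.

At $t=1$, the two intervals have an intersection $U_-$ of size $\rho_j-1$ and a union $U_+$ of size $\rho_k+1$. The system $\rho^{jk}$, at the shifted parameters, has the same curves, and its two intervals are $U_-$ and $U_+$. Displace $\zeta_j$ by $\varepsilon$ and perform these operations on both matrices:

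1. For each element of $U_-$, add its column of $k$ to its column of $j$.
2. Replace each row of a node on $C_j$ by its difference with the row of its twin, and divide by $\varepsilon$.
3. Multiply the remaining columns of $j$ and $k$, which are labelled by $U_+$, by $\varepsilon$.

As $\varepsilon\to0$, the $U_+$ columns survive only in the difference rows, where they are the values of the corresponding Gaussians at the nodes. All other entries agree for the two systems. So the two limits are equal up to signs of columns, and $\det M/\varepsilon^{h_k-1}$ has the same limit for both, up to sign.

The ratio of the denominators in (3.2) is $\prod_{l<k}Y_{lk}/\prod_{l<j}Y_{lj}$, over $l\parallel k$. Since $Y_{lj}\doteq Y_{lk}$ on the hyperplane, (3.3) follows.

**Part (b).** Expand $\det M$ along the blocks of columns. A term is an *orientation*, which gives each node to one of its two curves such that $C_l$ receives $\rho_l$ nodes. By (A.2), the term is a product of Vandermonde determinants.

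Suppose that $\rho^{jk}$ violates the s-rule. In any orientation, $h_k$ nodes of $C_k$ are given to other curves. If the twin of one of them were given to $C_j$, exchanging their roles would produce an orientation for $\rho^{jk}$. So both twins go to the same curve, and its Vandermonde determinant vanishes once for each such pair. Every term vanishes to order at least $h_k$, and there is no pole.

Now suppose that $\rho^{jk}$ obeys the s-rule. In an orientation for $\rho^{jk}$, the curve $C_k$ receives more nodes than $C_j$. So there is a pair of twins of which $C_k$ receives its own and $C_j$ does not. Exchanging their roles gives a flow $m$ for $\rho$, with $m_{jl}>0$ and $m_{kl}<d_{kl}$ for some $l$. Hence

$$w:=\sum_{l\nparallel k}\frac{(d_{kl}-m_{jl})(d_{kl}-m_{kl})}{d_{kl}}<\sum_l(d_{kl}-m_{kl})=h_k. \tag{C.1}$$

By (B.1), $\det M\doteq\sum_{m'}e^{\Theta_{m'}}c_{m'}$. The $c_{m'}$ are Laurent polynomials in the $e^{2\pi\zeta_l/L}$, for some integer $L$. Assume that $Z$ has no pole on any hyperplane $Y_{jk}=0$.

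Translate one such hyperplane by a large multiple of $iL$ in $\eta=\zeta_j-\zeta_k$. The $c_{m'}$ are unchanged. By (B.2), the $\Theta_{m'}$ of two different flows, restricted to the hyperplane, differ either in a quadratic term or in a linear term that grows with the translation. Different flows therefore cannot cancel, and each $c_{m'}$ vanishes to order $h_k$ by itself. In particular, $Y_{jk}^{h_k}$ divides $c_m$.

Keep $\eta$ fixed and send the other parameters to infinity in a generic real direction. Each factor in the Vandermonde determinants is then a constant or is dominated by one exponential, with one exception. A node of $C_j$ and a node of $C_k$ that are both given to $C_l$ contribute $\operatorname{sh}(\eta/d_{kl}+\text{const})$.

So the leading coefficient of $c_m$ is a sum of exponentials in $\eta$, whose exponents lie in an interval of length $2\pi w$. It is non-zero, because it contains the dominant term of Appendix B for large $\eta$. A non-zero multiple of $Y_{jk}^{h_k}$ needs an interval of length at least $2\pi h_k$. This contradicts (C.1). ∎

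## Appendix D: Index checks for the mixed branches

In the index of an $\mathcal N=4$ theory, the coefficient of $x^2t^0$ counts the mixed operators $\mu_A\mu_B$, minus the flavour currents, minus one for the axial current; see [1, Sec. 2.1].

The symmetry algebra of each 5-brane type has a simple factor for each maximal chain of balanced nodes, and a $\mathfrak u(1)$ for each remaining node. The moment map of a factor is non-zero on a component exactly if the corresponding ranks are non-zero. Thus (4.2) predicts one term $\mathfrak g_A\otimes\mathfrak g_B$ for each pair of factors that are both non-zero on some component.

The table compares this with the four linear examples of [1, App. B.1–B.4], all of which have $\kappa=2$. The index coefficients are quoted from there, with Dynkin labels for the non-Abelian factor.

| Example | $\rho^A;\ \rho^B$ | mixed components $(r^A;r^B)$ | predicted $\mu_A\mu_B$ | currents | coefficient of $x^2t^0$ |
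|---|---|---|---|---|---|
| B.1 | $(2,2,2);\ (2,4)$ | $(1,1;1)$ | $[1,1]$ | $[1,1]+1$ | $-2$ |
| B.2 | $(1,1,2);\ (3,5)$ | $(1,0;1)$ | $[2]$ | $[2]+2$ | $-3$ |
| B.3 | $(2,3,5);\ (2,2,4)$ | $(1,1;1,0)$, $(1,0;1,1)$, $(0,1;2,0)$ | $2[2]+1$ | $[2]+3$ | $[2]-3$ |
| B.4 | $(1,6,7);\ (2,2,2,4)$ | $(0,1;1,1,0)$ | $[1,1]$ | $[1,1]+3$ | $-4$ |

In every row, the prediction minus the currents minus one equals the last column.
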